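\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title[Projections onto polynomials and $\mathscr{L}_1$-spaces]{Projections onto spaces of polynomials\\ and a characterisation of $\mathscr{L}_1$-spaces}
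\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Russo asked when the space $\P({}^kX)$ of $k$-homogeneous polynomials on a Banach space $X$ is complemented in $\Lip_0(B_X)$. We prove that, if $X$ has the approximation property and $k\geq5$, this happens exactly when $X$ is an $\LL_1$-space. For arbitrary $X$ and every $k\geq2$, complementation forces all operators from $X$ into spaces of type $2$ to factor through $L_1$, and it forces $X$ to be an $\LL_1$-space up to a power of the logarithm of the dimension. We also show that, for $\alpha<1/4$, the dual $X^*$ is complemented in the space of $\alpha$-H\"older functions on $B_X$ if and only if $X$ is an $\LL_1$-space.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Lindenstrauss \cite{Lin}, the linear functionals on a Banach space $X$ always form a complemented subspace of the Lipschitz functions. This fact and its predual form, the lifting theorem of Godefroy and Kalton \cite{GK}, are basic tools for passing from non-linear to linear information. H\'ajek and Russo \cite{HR} initiated the study of the same question for the space $\P({}^kX)$ of $k$-homogeneous polynomials, regarded by restriction as a subspace of $\Lip_0(B_X)$. They posed the following problem for $k=2$ and studied it in all degrees.

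\begin{problem}\label{prob}
Let $k\geq2$. For which Banach spaces $X$ is $\P({}^kX)$ complemented in $\Lip_0(B_X)$?
\end{problem}

The main result of \cite{HR} is that there is no projection when $X$ contains uniformly complemented copies of the spaces $\ell_2^n$. Its proof depends on averaging over the orthogonal group. In the positive direction, the polynomials on an $\LL_1$-space form an injective space (see \cite{AS,AF} and \cite[Proposition 4.1]{HR}), which is complemented wherever it is embedded.

Our main result says that, for large degree and in the presence of the approximation property, there are no other positive cases. We write $\Pi_k(X)\in[1,\infty]$ for the infimum of the norms of the projections from $\Lip_0(B_X)$ onto $\P({}^kX)$, and $\lambda(Z)$ for the absolute projection constant of $Z$. Recall that $X$ is an $\LL_1$-space if and only if $\lambda(X^*)<\infty$, \cite{LR}.

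\begin{mainth}\label{A}
Let $X$ be a Banach space with the approximation property and let $k\geq5$. Then $\P({}^kX)$ is complemented in $\Lip_0(B_X)$ if and only if $X$ is an $\LL_1$-space. More precisely,
$$c_k\,\lambda(X^*)^{(k-4)/2}\leq\Pi_k(X)\leq C_k\,\lambda(X^*)^k,$$
where $c_k,C_k>0$ depend only on $k$.
\end{mainth}

Thus a projection from one particular superspace already makes $\P({}^kX)$ injective. The estimates apply to every finite-dimensional normed space, with constants independent of the dimension and with no assumption of symmetry.

The second result holds in every degree, including the quadratic case, and for every Banach space. As usual, $\gamma_1(u)$ is the constant of factorisation of $u\colon X\to Y\subseteq Y^{**}$ through an $L_1$-space, and $T_2(Y)$ is the type $2$ constant of $Y$.

\begin{mainth}\label{B}
Let $k\geq2$ and assume that $\Pi:=\Pi_k(X)$ is finite.
\begin{enumerate}[\rm(i)]
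\item Every operator $u$ from $X$ into a Banach space $Y$ of type $2$ factors through $L_1$, and $\gamma_1(u)\leq C_k\left(\Pi\, T_2(Y)\right)^{70}\|u\|$.
\item For every $n$-dimensional subspace $E$ of $X$, the inclusion $i_E\colon E\to X$ satisfies $\gamma_1(i_E)\leq C_k\,\Pi^{70}(\log2n)^{35}$.
\end{enumerate}
\end{mainth}

We have not tried to optimise the exponents. Since $X$ is an $\LL_1$-space precisely when the numbers $\gamma_1(i_E)$ are bounded, (ii) solves Problem \ref{prob} up to a logarithmic factor. Clause (i), together with Grothendieck's theorem, shows that every operator from $X$ to $\ell_2$ is $1$-summing. This contains the infinite-dimensional theorem of \cite{HR} and also covers $c_0$, the simplest space left untreated there.

Clause (i) also excludes spaces which are very close to $L_1$. For instance, $L_1/H^1_0$ has cotype $2$ and satisfies Grothendieck's theorem \cite{Bou}. However, it admits an operator into $\ell_2$ that does not factor through $L_1$, because $H^\infty$ fails the Gordon--Lewis property \cite{Pel} and this property is self-dual \cite[Chapter 17]{DJT}. Hence, for the underlying real space, $\Pi_k(L_1/H^1_0)=\infty$ for all $k\geq2$.

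The same methods describe how much regularity Lindenstrauss' theorem needs. Kalton \cite{Kal} proved that the H\"older analogue of the Godefroy--Kalton lifting can exist only if $X$ has the Schur property. For the weaker, dual, requirement we obtain a characterisation. Let $\mathcal C_0^\alpha(B_X)$ be the space of $\alpha$-H\"older functions on $B_X$ that vanish at $0$.

\begin{mainth}\label{C}
Let $X$ be any Banach space and $0<\alpha<1/4$. Then $X^*$ is complemented in $\mathcal C_0^\alpha(B_X)$ if and only if $X$ is an $\LL_1$-space.
\end{mainth}

Problem \ref{prob} is not completely settled by these results. We do not know whether the characterisation in Theorem \ref{A} holds for $k=2,3,4$, nor whether the approximation property can be omitted.

Several ingredients are borrowed. Theorem \ref{A} ends with a trace argument in the manner of Enflo \cite{Enf}, and the approximation property plays a role similar to the one it has in Pisier's abstract Grothendieck theorem \cite[Chapter 4]{Pis}. Fact \ref{contr} is the familiar comparison principle for total variation minimisation (cf.\ \cite{ROF,BC}). The construction in Lemma \ref{cancel} is a variant of entropic unbalanced transport \cite{CPSV}, and its Lipschitz estimate is in the spirit of the $L_1$-contraction principle of \cite{JKT}. The proof of Theorem \ref{B} starts from Maurey's empirical method \cite{PisM}. For a different way of turning non-linear factorisations through $L_1$ into linear ones, see \cite{JMS}.

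Section \ref{s2} shows that a projection onto polynomials yields an improved form of Lindenstrauss' projection. Theorem \ref{A} is proved in Section \ref{s3}, and Theorems \ref{B} and \ref{C} in Section \ref{s4}.

\section{Preliminary material}\label{s2}
Banach spaces are real and non-zero. The letter $C$ denotes absolute constants and $C_k$ constants depending only on $k$; both may change from line to line. The symmetric $k$-linear form $\check P$ associated with $P\in\P({}^kX)$ satisfies $\|\check P\|\leq C_k\Lip(P|_{B_X})$, by polarisation. We identify $X^*\otimes X$ with the finite-rank operators on $X$.

\subsection{Factorisation through $\ell_1$}
For a finite-rank operator $u\colon X\to Y$, let $\gamma(u)$ be the infimum of $\|q\|\|v\|$ over all factorisations $u=qv$ through a space $\ell_1^N$. This is a norm, and it is equivalent to the operator norm when $X$ or $Y$ is finite-dimensional. For an arbitrary operator $u\colon X\to Y$ we have
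\begin{equation}\label{local}
\gamma_1(u)\leq\sup_{q_0}\gamma(q_0u),
\end{equation}
where $q_0$ runs over the quotient maps from $Y$ onto its finite-dimensional quotients \cite[Theorem 9.1]{DJT}. If the identity of $X$ has finite $\gamma_1$-norm, then $X^*$ is complemented in an $L_\infty$-space, so $X$ is an $\LL_1$-space.

\subsection{Linearisers}
Let $\Lip(B_X)$ be the space of all real Lipschitz functions on $B_X$. For $L\geq1$ and a Lipschitz map $\phi$ from $B_X$ into a normed space, put
$$\|\phi\|_{(L)}:=\max\{\|\phi\|_\infty,\ \Lip(\phi)/L\}.$$
A \emph{lineariser} is a linear map $R\colon\Lip(B_X)\to X^*$ which is the identity on $X^*$. We write $\|R\|_{(L)}$ for its norm when the domain carries $\|\cdot\|_{(L)}$, and $p_X(L)\geq1$ for the infimum of these norms.

Linearisers also act on maps $\phi$ with values in a finite-dimensional space $Z$: the operator $R\phi\colon X\to Z$ is defined by $z^*\circ R\phi=R(z^*\circ\phi)$ for $z^*\in Z^*$. Clearly
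\begin{equation}\label{vector}
\|R\phi\|\leq\|R\|_{(L)}\|\phi\|_{(L)}.
\end{equation}
Moreover, $R(T\circ\phi)=T\circ R\phi$ for linear $T$, and $R\phi=\phi$ when $\phi$ is linear.

Lindenstrauss' theorem gives $p_X(L)\leq CL$ for every $X$. A projection onto polynomials lowers the exponent.

\begin{proposition}\label{root}
For all $k\geq2$ and $L\geq1$ we have $p_X(L)\leq C_k(\Pi_k(X)L)^{1/k}$.
\end{proposition}

\begin{proof}
Let $Q$ be a projection from $\Lip_0(B_X)$ onto $\P({}^kX)$. Suppose that $T\in X^*\otimes X$ is given on $B_X$ by a finite sum
$$Tx=\sum_sg_s(x)e_s,\qquad\|g_s\|_{(L)}\leq1,\quad e_s\neq0,\quad\sum_s\|e_s\|\leq1.$$
We shall prove that $\tau:=|\tr T|\leq C_k(\|Q\|L)^{1/k}$. Once this is known, the Hahn--Banach theorem extends the trace, with the same bound, to the projective tensor product of $(\Lip(B_X),\|\cdot\|_{(L)})$ and $X$. Such an extension is exactly a lineariser.

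Replacing the $g_s$ by their odd parts, we may assume $g_s(0)=0$. The operator $T^\sharp P:=P\circ T$ on $\P({}^kX)$ satisfies
$$T^\sharp P=Q(P\circ T)=\sum_{s_1,\dots,s_k}\check P(e_{s_1},\dots,e_{s_k})\,Q(g_{s_1}\cdots g_{s_k}).$$
Each product $g_{s_1}\cdots g_{s_k}$ is $kL$-Lipschitz, so $|\tr T^\sharp|\leq C_k\|Q\|L$. Computing the same trace from a representation of $T$ with linear coefficients, we get
\begin{equation}\label{cycles}
\tr T^\sharp=\frac1{k!}\sum_{\varsigma\in S_k}\ \prod_{c\text{ cycle of }\varsigma}\tr\big(T^{|c|}\big).
\end{equation}

Let $H$ be the $L_2$-space of the weights $\|e_s\|$ and define $b\colon H\to X$ by $bh:=\sum_sh_se_s$. Let $ax$ be the solution of $bh=Tx$ of least norm. Then $a$ is linear, $\|a\|\leq1$ and $T=ba$. The square of the Hilbert--Schmidt norm of $ab$ equals $\sum_s\|ae_s\|^2/\|e_s\|\leq1$. Hence $|\tr T^j|=|\tr(ab)^j|\leq1$ for $j\geq2$.

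A permutation other than the identity has at most $k-2$ fixed points. If $\tau\geq1$, formula \eqref{cycles} therefore gives $\tau^k\leq C_k(\|Q\|L+\tau^{k-2})$, and the estimate follows.
\end{proof}

\subsection{Measures and flows}
For a finitely supported measure $m$ on a Banach space, $\beta m:=\sum_ym_y\,y$ is its barycentre and $\|m\|_1$ its total variation. A \emph{flow} is a finitely supported real function $V=(V_{yz})$ of ordered pairs of points. We set
$$\dv V:=\sum_{y,z}V_{yz}(\delta_y-\delta_z),\qquad\cost(V):=\sum_{y,z}|V_{yz}|\,\|y-z\|.$$
Absolute values of measures and flows, and inequalities between them, are understood coordinatewise. We shall need the following predual form of a lineariser.

\begin{lemma}\label{predual}
Let $p>p_X(L)$ and let $E\subseteq X$ be a finite-dimensional subspace. There is a linear map $\sigma$ from $E$ to the finitely supported measures on $B_X$ such that, for each $e\in E$, we have $\beta\sigma e=e$ and
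$$\sigma e=m+\dv V,\qquad\|m\|_1+L\cost(V)\leq p\|e\|,$$
for some measure $m$ and some flow $V$ on $B_X$.
\end{lemma}

No linear dependence of $m$ and $V$ on $e$ is asserted.

\begin{proof}
Let $\mathcal M$ be the space of finitely supported measures on $B_X$, normed by the infimum of $\|m\|_1+L\cost(V)$ over all decompositions as above. Its dual is $(\Lip(B_X),\|\cdot\|_{(L)})$. A lineariser $R$ with $\|R\|_{(L)}<p$ gives an element $R^*|_E$ of $\L(E,\mathcal M^{**})=\L(E,\mathcal M)^{**}$, \cite{Dean}. By Goldstine's theorem it is the weak$^*$ limit of operators $\sigma_i\colon E\to\mathcal M$ of norm at most $\|R\|_{(L)}$.

Since $R$ fixes $X^*$, the operators $\beta\sigma_i$ tend weakly to $i_E$. Passing to convex combinations, we make the convergence hold in norm. Finally, $\beta$ maps the unit ball of $\mathcal M$ onto $B_X$, so the remaining error can be corrected on a basis of $E$ at an arbitrarily small cost.
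\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}
We first describe the idea. If $\lambda(X^*)$ is large, there is a tensor $S\in X^*\otimes X$ of projective norm at most $1$ and of trace at least $1/2$ which maps $B_X$ into a very small zonotope. We lift $S$ to measures by Lemma \ref{predual}, cancel most of the mass by a non-linear Lipschitz operation, and linearise the outcome. This yields a tensor close to $S$ whose zonotope is still smaller. By iteration, we reach a tensor with non-zero trace that represents the zero operator.

\bigskip\noindent\textbf{Step 1.} \textit{A contraction.}\medskip

Let $N\subseteq B_X$ be finite, and fix weights $\pi_y>0$ and capacities $c_{yz}\geq0$ ($y,z\in N$). The set
$$\mathcal K:=\{\pi^{-1}\dv V\colon|V|\leq c\}\subseteq\R^N$$
is convex and compact. For $g\in\R^N$, let $Jg$ be the difference between $g$ and its nearest point in $\mathcal K$ for the norm of $L_2(\pi)$.

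\begin{fact}\label{contr}
$J$ vanishes on $\mathcal K$, and $\|Jg-Jg'\|_\infty\leq\|g-g'\|_\infty$ for all $g,g'\in\R^N$.
\end{fact}

\begin{proof}
Write $h=Jg=g-\pi^{-1}\dv V$ and $h'=Jg'=g'-\pi^{-1}\dv V'$ with $|V|,|V'|\leq c$, and let $d:=h-h'$. By the characterisation of nearest points, $V$ maximises $\sum V_{yz}(h_y-h_z)$ subject to $|V|\leq c$. Thus it maximises each summand separately. The same holds for $V'$ and $h'$, whence
$$(V_{yz}-V'_{yz})(d_y-d_z)\geq0\qquad(y,z\in N).$$
If $A$ is the set where $d$ attains its maximum, it follows that
$$\sum_{y\in A}\big(\dv(V-V')\big)_y=\sum_{y,z}(V_{yz}-V'_{yz})\big(1_A(y)-1_A(z)\big)\geq0.$$
Consequently $\sum_{y\in A}\pi_yd_y\leq\sum_{y\in A}\pi_y(g_y-g'_y)$, so $\max d\leq\|g-g'\|_\infty$. We conclude by symmetry.
\end{proof}

\bigskip\noindent\textbf{Step 2.} \textit{Two tensor norms.}\medskip

For $S\in X^*\otimes X$, let $\nu(S)$ be its norm in $X^*\otimes_\pi X$, and let $\zeta(S)$ be its norm in $\ell_\infty(B_X)\otimes_\pi X$. In other words, $\zeta(S)$ is the infimum of $\sum_s\|a_s\|_\infty\|e_s\|$ over the finite representations $Sx=\sum_sa_s(x)e_s$ ($x\in B_X$), where the $a_s$ are arbitrary bounded functions. In particular $\|S\|\leq\zeta(S)$. For a finite family $(z_j)$ in $X$,
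\begin{equation}\label{zono}
\|S^*\xi\|\leq\sum_j|\xi(z_j)|\ \text{ for all }\xi\in X^*\quad\Longrightarrow\quad\zeta(S)\leq\sum_j\|z_j\|.
\end{equation}
Indeed, by separation, the hypothesis says that $S(B_X)\subseteq\sum_j[-1,1]z_j$.

\begin{claim}\label{start}
If $\lambda(X^*)>t\geq1$, there is $S\in X^*\otimes X$ with $\nu(S)\leq1$, $\zeta(S)\leq1/t$ and $\tr S\geq1/2$.
\end{claim}

\begin{proof}
Otherwise $|\tr S|\leq\frac12\max\{\nu(S),t\zeta(S)\}$ for every $S$. We extend the trace to the $\ell_\infty$-sum of the two projective tensor products. This gives operators $A\colon X^*\to X^*$ and $B\colon\ell_\infty(B_X)\to X^*$ with $\|A\|\leq1/2$, $\|B\|\leq t/2$ and $A\xi+B\xi=\xi$ for $\xi\in X^*$. Then $(I-A)^{-1}B$ is a projection from $\ell_\infty(B_X)$ onto $X^*$ of norm at most $t$, which is impossible.
\end{proof}

\bigskip\noindent\textbf{Step 3.} \textit{Improving a tensor.}\medskip

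The next claim is the core of the argument.

\begin{claim}\label{improve}
Let $t\geq1$ and $p>p_X(t^2)$. If $\nu(S)\leq2$ and $\zeta(S)\leq1/t$, there is $S'\in X^*\otimes X$ with
$$\nu(S-S')\leq\frac{6p^2}{t}\qquad\text{and}\qquad\zeta(S')\leq\frac{31p^2}{t^2}.$$
\end{claim}

\begin{proof}
Put $L:=t^2$. Choose an almost optimal representation of $S$ for each of the two norms and join the two families of vectors. We obtain vectors $e_s$ with $\sum_s\|e_s\|\leq5$, functionals $b_s\in B_{X^*}$ and functions $a_s\colon B_X\to[-1/t,1/t]$ such that
\begin{equation}\label{two}
Sx=\sum_sb_s(x)e_s=\sum_sa_s(x)e_s\qquad(x\in B_X).
\end{equation}
Apply Lemma \ref{predual} to the span of the $e_s$ and write $\sigma e_s=m_s+\dv V_s$ accordingly. Let $N\subseteq B_X$ be a finite set carrying all the $m_s$ and $V_s$. Put $c:=2\sum_s|V_s|$ and choose strictly positive weights $\pi\geq\sum_s|m_s|$ on $N$, so that
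$$\sum_{y\in N}\pi_y\leq6p,\qquad\cost(c)\leq10p/L.$$
Let $\mathcal K$ and $J$ be as in Step 1, and define
$$g(x):=\pi^{-1}\sum_sb_s(x)m_s,\qquad h(x):=J(g(x))\qquad(x\in B_X).$$
The map $g$ is linear and $\|g(x)\|_\infty\leq\|x\|$. Applying the linear map $\sigma$ to \eqref{two}, we find
$$g(x)-\pi^{-1}\sum_sa_s(x)m_s=\pi^{-1}\dv\sum_s\big(a_s(x)-b_s(x)\big)V_s\in\mathcal K.$$
So $g(x)$ is within $1/t$ of $\mathcal K$ in the supremum norm. By Fact \ref{contr}, each coordinate $h_y$ of $h$ is bounded by $1/t$ and is $1$-Lipschitz. Therefore $\|h_y\|_{(L)}\leq1/t$.

Take a lineariser $R$ with $\|R\|_{(L)}\leq p$ and set
$$S':=S-\sum_{y\in N}\pi_y\,(Rh_y)\otimes y.$$
Then $\nu(S-S')\leq6p\cdot p/t$, which is the first estimate.

For the second one, consider the non-linear map $D(x):=Sx-\sum_y\pi_yh_y(x)\,y$. We have $S'^*\xi=R(\xi\circ D)$ for $\xi\in X^*$. By \eqref{two} and the Lipschitz bound on the $h_y$,
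\begin{equation}\label{Dlip}
\Lip(\xi\circ D)\leq\sum_s|\xi(e_s)|+\sum_y\pi_y|\xi(y)|.
\end{equation}
Next, $\pi\,(g(x)-h(x))=\dv V(x)$ for some flow with $|V(x)|\leq c$. Since $e_s=\beta(m_s+\dv V_s)$, we get $D(x)=\beta\dv\big(V(x)+\sum_sb_s(x)V_s\big)$. Hence
\begin{equation}\label{Dsup}
\|\xi\circ D\|_\infty\leq2\sum_{y,z}c_{yz}|\xi(y-z)|.
\end{equation}
Now $\|S'^*\xi\|\leq p\big(\|\xi\circ D\|_\infty+\Lip(\xi\circ D)/L\big)$. Inserting \eqref{Dlip} and \eqref{Dsup} and using \eqref{zono}, we arrive at
$$\zeta(S')\leq p\left(\frac{20p}L+\frac{5+6p}L\right)\leq\frac{31p^2}{t^2}.$$
\end{proof}

\bigskip\noindent\textbf{Step 4.} \textit{The lower estimate.}\medskip

Assume that $\Pi:=\Pi_k(X)$ is finite. By Proposition \ref{root}, Claim \ref{improve} applies with $p=C_k(\Pi t^2)^{1/k}$. For this choice,
$$\e(t):=31p^2/t=C_k\,\Pi^{2/k}\,t^{-(k-4)/k}.$$
Since $k\geq5$, we can take $t_0:=C_k\Pi^{2/(k-4)}\geq1$ such that the numbers $t_j:=2^jt_0$ satisfy $\sum_{j\geq0}\e(t_j)\leq1/4$.

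Suppose that $\lambda(X^*)>t_0$ and let $S_0$ be given by Claim \ref{start}. Repeated use of Claim \ref{improve} produces tensors $S_j$ with
$$\nu(S_j)\leq2,\qquad\nu(S_{j+1}-S_j)\leq\e(t_j),\qquad\zeta(S_{j+1})\leq\e(t_j)/t_j\leq1/t_{j+1}.$$
They converge in $X^*\widehat\otimes_\pi X$ to a tensor of trace at least $1/4$. As $\|S_j\|\leq\zeta(S_j)\to0$, this tensor induces the zero operator on $X$. By Grothendieck's criterion \cite[Theorem 1.e.4]{LT}, no such tensor exists when $X$ has the approximation property. Thus $\lambda(X^*)\leq C_k\Pi^{2/(k-4)}$.

\bigskip\noindent\textbf{Step 5.} \textit{The upper estimate.}\medskip

This part is classical. Let $Z$ be the projective tensor product of $k-1$ copies of $X$. The space $\L({}^kX)$ of $k$-linear forms equals $\L(Z,X^*)$. A projection from $\ell_\infty(B_X)$ onto $X^*$ induces a projection of the same norm from
$$\L(Z,\ell_\infty(B_X))=\ell_\infty\big(B_X;\L({}^{k-1}X)\big)$$
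onto $\L({}^kX)$. By induction, $\lambda(\L({}^kX))\leq\lambda(X^*)^k$. Symmetrisation and polarisation now give $\Pi_k(X)\leq C_k\lambda(X^*)^k$, and Theorem \ref{A} is proved.\qed

\section{Results without the approximation property}\label{s4}
Both remaining theorems rest on an $\ell_1$ counterpart of Fact \ref{contr}, which we prove first.

\subsection{Lipschitz cancellation of measures}
For a finite metric space $(\Omega,\rho)$ and $\mu\in\R^\Omega$, put
$$\|\mu\|_\rho:=\max\{\langle\mu,f\rangle\colon\|f\|_\infty\leq1,\ \Lip(f)\leq1\}.$$
Let $\A$ be a family of non-empty sets $F\subseteq\Omega$, with diameters $c_F\leq1$. We call $\A$ \emph{admissible} if any two points $\omega,\omega'$ with $\rho(\omega,\omega')\leq1$ lie in some $F\in\A$ with $c_F=\rho(\omega,\omega')$. In particular, an admissible family contains all singletons.

\begin{lemma}\label{cancel}
Let $\A$ be admissible, with each point in at most $\Delta$ members of $\A$, where $\Delta\geq3$. Let $0<\e\leq1/2$ and $\Lambda>0$. Every $\mu$ with $\|\mu\|_1\leq\Lambda$ has a decomposition $\mu=m+\sum_{F\in\A}w_F$, with $w_F$ supported on $F$ and of total mass zero, such that:
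\begin{enumerate}[\rm(a)]
\item $\|m\|_1+\sum_Fc_F\|w_F\|_1\leq C(\|\mu\|_\rho+\e\Lambda)$;
\item for the $\ell_1$-norms, $\mu\mapsto m$ is $C$-Lipschitz and $\mu\mapsto(w_F)_{F\in\A}$ is $C\e^{-2}\log\Delta$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta:=\e/\log\Delta$ and $\delta:=\e\Lambda/|\A|$. For $g\in(-1,1)^\A$ and $\omega\in F$, let
$$h^\pm_\omega:=\eta\log\sum_{F'\ni\omega}e^{(\pm g_{F'}-c_{F'})/\eta},\qquad p^\pm_{\omega F}:=e^{(\pm g_F-c_F-h^\pm_\omega)/\eta}.$$
Then $-1\leq h^\pm_\omega\leq2$, and $(p^\pm_{\omega F})_{F\ni\omega}$ is a probability vector. Given non-negative $\mu^+,\mu^-\in\R^\Omega$, let $g$ minimise
$$\frac1\e\sum_{\omega,\pm}\mu^\pm_\omega e^{\e h^\pm_\omega}-\delta\sum_F\log(1-g_F^2).$$
This function has positive definite Hessian and tends to infinity at the boundary of the cube. So the minimiser is unique and depends smoothly on $(\mu^+,\mu^-)$. Set
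$$\pi^\pm_{\omega F}:=\mu^\pm_\omega e^{\e h^\pm_\omega}p^\pm_{\omega F},\qquad r_F:=\sum_{\omega\in F}(\pi^+_{\omega F}-\pi^-_{\omega F}),\qquad W_F:=\sum_{\omega\in F}(\pi^+_{\omega F}+\pi^-_{\omega F}).$$
The equations for the minimum are
\begin{equation}\label{EL}
r_F=-\frac{2\delta g_F}{1-g_F^2}\qquad(F\in\A).
\end{equation}
Fix a point $\omega_F$ in each $F$ and define
\begin{align*}
w_F&:=\sum_{\omega\in F}(\pi^+_{\omega F}-\pi^-_{\omega F})(\delta_\omega-\delta_{\omega_F}),\\
m&:=\sum_{\omega,\pm}\pm\mu^\pm_\omega\big(1-e^{\e h^\pm_\omega}\big)\delta_\omega+\sum_Fr_F\delta_{\omega_F}.
\end{align*}
Then $m+\sum_Fw_F=\mu^+-\mu^-$. We apply this to the positive and negative parts of $\mu$.

(a) The entropy of $(p^\pm_{\omega F})_F$ is at most $\log\Delta$, so $\sum_Fp^\pm_{\omega F}(\pm g_F-c_F)\geq h^\pm_\omega-\e$. Multiplying by $\mu^\pm_\omega e^{\e h^\pm_\omega}$ and summing, we get
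\begin{equation}\label{energy}
\sum_Fr_Fg_F-\sum_Fc_FW_F\geq\sum_{\omega,\pm}\mu^\pm_\omega h^\pm_\omega-C\e\Lambda.
\end{equation}
We also have $h^+_{\omega'}+h^-_\omega\geq-2\rho(\omega,\omega')$. This follows from admissibility when $\rho(\omega,\omega')\leq1$, and from $h^\pm\geq-1$ otherwise. Consequently, the $2$-Lipschitz function
$$f(\omega):=\min\Big\{1,\ \min_{\omega'}\big(h^+_{\omega'}+2\rho(\omega,\omega')\big)\Big\}$$
satisfies $|f|\leq1$ and $-h^-\leq f\leq h^+$. The sum on the right of \eqref{energy} is thus at least $\langle\mu,f\rangle\geq-2\|\mu\|_\rho$. By \eqref{EL}, $-r_Fg_F=|r_Fg_F|\geq|r_F|-\delta$. Hence
$$\sum_F|r_F|+\sum_Fc_FW_F\leq2\|\mu\|_\rho+C\e\Lambda.$$
Since $\|w_F\|_1\leq2W_F$ and $|1-e^{\e h^\pm_\omega}|\leq C\e$, this proves (a).

(b) The map $\mu\mapsto(\mu^+,\mu^-)$ is an $\ell_1$-isometry. It therefore suffices to bound derivatives, denoted by a dot, when $(\mu^+,\mu^-)$ moves along a segment at unit $\ell_1$-speed. Differentiating \eqref{EL} gives
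$$\dot r=H\dot g+z=-D\dot g,$$
where $\|z\|_1\leq C$, the matrix $D$ is diagonal and positive, and
$$H_{FF'}=\sum_{\omega\in F\cap F',\,\pm}\pi^\pm_{\omega F}\Big(\eta^{-1}1_{F=F'}-(\eta^{-1}-\e)\,p^\pm_{\omega F'}\Big).$$
The matrix $H$ is symmetric, its off-diagonal entries are non-positive, and its row sums are $\e W_F$. Pairing $(H+D)\dot g=-z$ with the signs of $\dot g$, we obtain
\begin{equation}\label{Mmatrix}
\e\sum_FW_F|\dot g_F|+\|\dot r\|_1\leq C.
\end{equation}
Furthermore,
$$|\dot h^\pm_\omega|\leq\sum_Fp^\pm_{\omega F}|\dot g_F|,\qquad\sum_F|\dot p^\pm_{\omega F}|\leq\frac2\eta\sum_Fp^\pm_{\omega F}|\dot g_F|.$$
Together with \eqref{Mmatrix}, these give $\|\dot m\|_1\leq C$ and $\sum_{\omega,F,\pm}|\dot\pi^\pm_{\omega F}|\leq C/(\e\eta)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
We begin with (i). Passing to a quotient does not increase the type constant, so by \eqref{local} we may assume that $Y$ is finite-dimensional and $\|u\|=1$. Put
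$$K:=\gamma(u),\qquad\tau:=T_2(Y),\qquad\theta:=\tau K.$$
We have to bound $K$, and we may assume $K\geq2$.

\bigskip\noindent\textbf{Step 1.} \textit{Sampling.}\medskip

Write $u=\sum_{j=1}^Nv_j\otimes y_j$, where $\sum_j|v_j(x)|\leq\|x\|$ and $\|y_j\|\leq2K$. Let $y_0:=0$ and $y_{-j}:=-y_j$. For $x\in B_X$, let $\varrho_x$ be the probability on $\{-N,\dots,N\}$ that gives mass $v_j(x)^\pm$ to $\pm j$ and the remaining mass to $0$. Then $\|\varrho_x-\varrho_{x'}\|_1\leq2\|x-x'\|$. For an integer $1\leq s\leq\theta^2$, put
$$\Omega:=\{-N,\dots,N\}^s,\quad P(x):=\varrho_x^{\otimes s},\quad\psi(\omega):=\frac1s\sum_{i=1}^sy_{\omega_i},\quad a:=\frac\theta{\sqrt s}\geq1.$$
Thus $ux=\sum_\omega P(x)_\omega\psi(\omega)$.

Consider the product laws on $\Omega$ in which every factor is some $\varrho_{x_i}$, except possibly one factor that is a point mass. Under each of them the mean of $\psi$ has norm at most $1+2K/s\leq3a$. By symmetrisation and the definition of type $2$,
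\begin{equation}\label{moment}
\mathbb E\|\psi\|^2\leq Ca^2.
\end{equation}
Let $\kappa\geq0$ be a function on $\Omega$ whose mean under all these laws is at most $b$. Changing the factors of $P(x)$ one at a time, we see that the map $\kappa P\colon B_X\to\ell_1(\Omega)$ satisfies
\begin{equation}\label{hybrid}
\|\kappa P\|_{(s)}\leq2b.
\end{equation}
In particular, $\phi_s:=\|\psi\|P$ satisfies $\|\phi_s\|_{(s)}\leq Ca$, and $u=q\circ\phi_s$ on $B_X$ for an operator $q\colon\ell_1(\Omega)\to Y$ with $\|q\|\leq1$.

For any lineariser $R$ we have $u=q\circ R\phi_s$. Taking $s=\lfloor\theta^2\rfloor$, we deduce from \eqref{vector} and Proposition \ref{root} that $K\leq C_k(\Pi\tau^2K^2)^{1/k}$. If $k\geq3$, this gives $K\leq C_k(\Pi\tau^2)^{1/(k-2)}$ and proves (i). For $k=2$ it gives no bound, and two more steps are needed.

\bigskip\noindent\textbf{Step 2.} \textit{One lineariser for many scales.}\medskip

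\begin{claim}\label{many}
If $k=2$, there is a lineariser $R$ such that $\|R\|_{(s)}\leq M\sqrt s$ for all integers $1\leq s\leq\theta^2$, where $M:=C\Pi\tau$.
\end{claim}

\begin{proof}
Let $Q$ be a projection onto $\P({}^2X)$ with $\|Q\|\leq2\Pi$. Let $f$ be a Lipschitz map from $B_X$ into a finite-dimensional space, with $f(0)=0$. Applying $Q$ coordinatewise and polarising, we get a symmetric bilinear map $\check Qf$ of norm at most $C\Pi\Lip(f)$.

Choose a linear functional $\Theta$ on $\L(X,Y)$ with $\Theta(u)=1$ and $|\Theta(\cdot)|\leq\gamma(\cdot)/K$. For $g\in\Lip(B_X)$, put $g_0:=g-g(0)$ and
$$(R'g)(x):=2\,\Theta\big(\check Q(g_0u)(x,\cdot)\big)\qquad(x\in X).$$
This definition does not involve $s$. For each $s$, however, $\check Q(g_0u)=q\circ\check Q(g_0\phi_s)$, so
$$\|R'g\|\leq\frac{C\Pi}K\Lip(g_0\phi_s)\leq\frac{C\Pi sa}K\|g\|_{(s)}=C\Pi\tau\sqrt s\,\|g\|_{(s)}.$$
For $\xi\in X^*$ we have $(R'\xi)(x)=\xi(x)+\Theta(\xi\otimes ux)$. Hence $R'|_{X^*}$ is within $1/K\leq1/2$ of the identity, and we may take $R:=(R'|_{X^*})^{-1}R'$.
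\end{proof}

\bigskip\noindent\textbf{Step 3.} \textit{Cancellation among the samples.}\medskip

Let $n\geq2$ be an integer with $s:=n^{14}\leq\theta^2$. We shall prove that
\begin{equation}\label{goal}
n\leq CM^6\tau^4.
\end{equation}
Applied to the largest such $n$ (if there is none, then $K\leq2^7$), this gives $K\leq\theta\leq CM^{42}\tau^{28}\leq C(\Pi\tau)^{70}$, which is (i).

We use the objects of Step 1 for this $s$, and we give $\Omega$ the metric $\rho$ equal to the Hamming distance divided by $n^2$. Consider the operator $w:=RP\colon X\to\ell_1(\Omega)$. It satisfies $ux=\sum_\omega(wx)_\omega\psi(\omega)$, and $\|w\|\leq\Lambda:=2M\sqrt s$ by \eqref{hybrid}.

Let $f\colon\Omega\to[-1,1]$ be $1$-Lipschitz. The laws $\varrho_x$ and $\varrho_{x'}$ have a coupling under which they differ with probability at most $\|x-x'\|$. Hence $\langle P(\cdot),f\rangle$ is $s/n^2$-Lipschitz and bounded by $1$. Claim \ref{many}, at the scale $s/n^2$, yields
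\begin{equation}\label{small}
\|wx\|_\rho\leq\Lambda/n\qquad(x\in B_X).
\end{equation}

Next we truncate $\psi$. For $\ell\geq1$, let $\psi'$ be the composition of $\psi$ with the radial retraction onto $\ell aB_Y$, and let $u'x:=\sum_\omega(wx)_\omega\psi'(\omega)$. The function $\kappa:=\|\psi-\psi'\|$ is at most $\|\psi\|^2/(\ell a)$. By \eqref{moment} and \eqref{hybrid},
$$\gamma(u-u')\leq\|R(\kappa P)\|\leq CM\sqrt s\,a/\ell=CM\tau K/\ell.$$
We fix $\ell:=CM\tau$ so that this is at most $K/2$. Then $\gamma(u')\geq K/2$.

Let $\A$ consist of the subsets of $\Omega$ obtained by letting at most $n^2$ coordinates vary and fixing the others. This family is admissible, and we may take $\Delta=(s+1)^{n^2}$, so that $\log\Delta\leq Cn^3$. The radial retraction is $2$-Lipschitz. Hence the oscillation of $\psi'$ on $F\in\A$ is at most $d\,c_F$, where
$$d:=8Kn^2/s\leq8a/n^5.$$
Decompose $wx=m+\sum_Fw_F$ by Lemma \ref{cancel}, with $\e=1/n$, and define
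$$\phi(x):=\big(\ell a\,m,\ (d\,c_Fw_F)_{F\in\A}\big)\in\ell_1(\Omega)\oplus_1\Big(\sum_{F\in\A}\ell_1(F)\Big)_1.$$
Since $w_F$ has total mass zero,
$$u'x=\sum_\omega m_\omega\psi'(\omega)+\sum_F\sum_{\omega\in F}(w_F)_\omega\big(\psi'(\omega)-\psi'(\omega_F)\big).$$
So $u'=q'\circ\phi$ on $B_X$, for an operator $q'$ of norm at most $1$.

Part (a) of the lemma and \eqref{small} give $\|\phi\|_\infty\leq C\ell a\Lambda/n$. As $d\,n^2\log\Delta\leq Ca$, part (b) gives $\Lip(\phi)\leq C\ell a\Lambda$. We now use Claim \ref{many} at the scale $n$. Since $a\Lambda=2M\tau K$, we conclude that
$$\frac K2\leq\gamma(u')\leq\|R\phi\|\leq M\sqrt n\cdot\frac{C\ell a\Lambda}n\leq\frac{CM^3\tau^2}{\sqrt n}\,K.$$
This proves \eqref{goal}, and hence (i).

\bigskip\noindent\textbf{Step 4.} \textit{Finite-dimensional subspaces.}\medskip

Let $\dim E=n$. By duality there is $S\colon X\to E$ with $\tr(Si_E)=\gamma(i_E)$ and $|\tr(SU)|\leq\gamma(U)$ for all $U\colon E\to X$. The latter condition implies that
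$$\sum_j\|S^*\xi_j\|\leq\sup_{e\in B_E}\sum_j|\xi_j(e)|$$
for all finite families in $E^*$. By Pietsch's theorem \cite[Theorem 2.12]{DJT}, there is a probability $\mu$ on $B_E$ with $\|S^*\xi\|\leq\int|\xi(e)|\,d\mu(e)$ for $\xi\in E^*$. In other words, $S(B_X)$ is contained in
$$Z:=\Big\{\int f(e)\,e\,d\mu(e)\colon\|f\|_\infty\leq1\Big\}.$$

Let $Y$ be the span of $Z$, with unit ball $Z$. Then $Y^*$ is isometric to a subspace of $L_1(\mu)$ of dimension at most $n$. By \cite{Sch}, it is $2$-isomorphic to a subspace of $\ell_1^N$ with $N\leq Cn^2$. Thus $Y$ is $2$-isomorphic to a quotient of $\ell_\infty^N$, and $T_2(Y)\leq C\sqrt{\log2n}$.

We apply the bound on $\gamma$ proved above to $S\colon X\to Y$. It gives $S=\sum_jv_j\otimes y_j$, with $y_j=\int f_j(e)\,e\,d\mu(e)$, $|f_j|\leq1$, and $\sum_j|v_j(x)|\leq K'\|x\|$, where $K':=C_k\Pi^{70}(\log2n)^{35}$. Therefore
$$\gamma_1(i_E)\leq\gamma(i_E)=\sum_jv_j(y_j)=\int\sum_jf_j(e)v_j(e)\,d\mu(e)\leq K',$$
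which is (ii).\qed

\subsection{Proof of Theorem \ref{C}}
If $X$ is an $\LL_1$-space, then $X^*$ is injective and there is nothing to prove. Conversely, a projection from $\mathcal C_0^\alpha(B_X)$ onto $X^*$, applied to $g-g(0)$, defines a lineariser $R$ such that, for some $M\geq1$,
\begin{equation}\label{holder}
\|R\|_{(L)}\leq ML^\alpha\qquad\text{for all }L\geq1.
\end{equation}
Let $Y$ be finite-dimensional and let $u\colon X\to Y$ have norm at most $1$. We shall find $u_1$ with $\|u-u_1\|\leq1/2$ and $\gamma(u_1)\leq2\Lambda_0$, where $\Lambda_0$ depends only on $M$ and $\alpha$. The finite number $\Gamma:=\sup_{\|u\|\leq1}\gamma(u)$ then satisfies $\Gamma\leq2\Lambda_0+\Gamma/2$, and the theorem follows from \eqref{local}.

Let $\varphi$ be a smooth, even probability density supported in $B_Y$. Let $\Omega$ be a finite $\eta$-net of $2B_Y$, and let $r\colon2B_Y\to\Omega$ be a Borel map that moves points by at most $\eta$. For $x\in B_X$, let $P(x)$ be the image under $r$ of the measure $\varphi(y-ux)\,dy$. If $f$ is a $t$-Lipschitz function on $Y$, then
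$$\langle P(x),f\rangle=\int f(y)\varphi(y-ux)\,dy+\int\big(f(r(y))-f(y)\big)\varphi(y-ux)\,dy.$$
The first term is $t$-Lipschitz in $x$, and it equals $f(ux)$ when $f$ is linear. The second term has $\|\cdot\|_{(1)}$-norm at most $C_\varphi\eta t$, with $C_\varphi$ independent of $\eta$ and $f$. We fix $\eta$ with $C_\varphi\eta\leq1/(4M)$.

For $t\geq1$, write $\|\cdot\|_{[t]}$ for the norm $\|\cdot\|_\rho$ on $\R^\Omega$ associated with $\rho(y,z)=t\|y-z\|$. Then
$$\|\mu\|_{[t]}\leq t\|\mu\|_{[1]},\qquad\|\mu\|_{[1]}\leq\|\mu\|_1,\qquad\|\beta\mu\|\leq2\|\mu\|_{[1]}.$$
Real Lipschitz functions extend from $\Omega$ to $Y$ with the same constant. So, by \eqref{holder}, the operator $w_0:=RP$ satisfies
$$\|\beta w_0-u\|\leq1/4,\qquad\|w_0x\|_{[t]}\leq2Mt^\alpha\quad(x\in B_X,\ t\geq1).$$

Call $\Lambda\geq2$ \emph{good} if there is an operator $w\colon X\to\R^\Omega$ with $\|wx\|_1\leq\Lambda$ and $\|wx-w_0x\|_{[1]}\leq1/\Lambda$ for all $x\in B_X$. All sufficiently large numbers are good, as $w=w_0$ shows.

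Let $\Lambda$ be good and put $t:=\Lambda^{1/(1-\alpha)}$. Then $t^\alpha=t/\Lambda$, so $\|wx\|_{[t]}\leq3Mt/\Lambda$ on $B_X$. We apply Lemma \ref{cancel} for the metric $t\|y-z\|$, with $\e=\Lambda^{-2}$, and with $\A$ the family of sets having one or two points and diameter at most $1$. Let $\phi(x)$ be the component $m$ of $wx$. The Lipschitz bound for this component does not involve $\Delta$, so $\phi$ is $C\Lambda$-Lipschitz into $\ell_1(\Omega)$. Since $\|w_F\|_{[1]}\leq c_F\|w_F\|_1/t$, part (a) gives
$$\|\phi(x)\|_1\leq CMt/\Lambda,\qquad\|wx-\phi(x)\|_{[1]}\leq CM/\Lambda\qquad(x\in B_X).$$
We use \eqref{holder} with $L=\Lambda^2/t$ for $\phi$, and with $L=\Lambda^2$ for $w-\phi$. For $x\in B_X$, the operator $w':=R\phi$ then satisfies
$$\|w'x\|_1\leq CM^2\Lambda^{2\alpha},\qquad\|wx-w'x\|_{[1]}\leq CM^2\Lambda^{2\alpha-1}.$$

Because $2\alpha<1/2$, there is $\Lambda_0=\Lambda_0(M,\alpha)\geq64$ such that $\sqrt\Lambda$ is good whenever $\Lambda\geq\Lambda_0$ is good. Taking square roots repeatedly, we reach a good $\Lambda\in[8,\Lambda_0]$. For the corresponding $w$, the operator $u_1:=\beta w$ satisfies $\gamma(u_1)\leq2\Lambda_0$ and $\|u-u_1\|\leq1/4+2/\Lambda\leq1/2$.\qed

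\end{document}
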